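\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{deff}{Definition}
\newtheorem{theor}{Theorem}
\newtheorem{mytheor}{Theorem}
\renewcommand{\themytheor}{\Alph{mytheor}}
\newtheorem{cor}{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\ga}{\gamma}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Amenable subgroups do not detect C*-simplicity\\ of a random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By theorems of Breuillard, Kalantar, Kennedy and Ozawa and of Kennedy, a non-canonical trace or a non-trivial ideal in a reduced group C*-algebra is always accounted for by amenable subgroups. We show that this principle fails for stationary states. We construct a finitely generated group that has no non-trivial amenable stationary random subgroup for any non-degenerate measure, and so acts freely on all its Poisson boundaries, while every non-degenerate measure with finite first moment has a non-canonical stationary state on the reduced C*-algebra. A second example has only countably many amenable subgroups. We also characterize uniqueness of the stationary state in terms of the Furstenberg boundary, and show that for simple random walks it depends on the generating set.
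\end{abstract}

The subject of this note is the relation between a single random walk on a countable group $G$ and the reduced C*-algebra $C^*_r(G)$. The model for such a relation is the following theorem of Kalantar and Kennedy \cite{KK17}, Breuillard, Kalantar, Kennedy and Ozawa \cite{BKKO17}, and Kennedy \cite{Ke20}.

\begin{theor}\label{thm: classical}
The canonical trace is the only trace on $C^*_r(G)$ iff $G$ has no non-trivial amenable normal subgroup. The algebra $C^*_r(G)$ is simple iff $G$ acts freely on its Furstenberg boundary $\partial_F G$, and iff $G$ has no non-trivial amenable uniformly recurrent subgroup.
\end{theor}

The two properties are different, as Le Boudec showed in \cite{LB17}. Hartman and Kalantar \cite{HK23} introduced a version that depends on a probability measure $\mu$ on $G$.

\begin{deff}
The measure $\mu$ is {\em C*-simple} if the canonical trace is the only $\mu$-stationary state on $C^*_r(G)$. An {\em amenable $\mu$-stationary random subgroup} is a $\mu$-stationary probability measure on the space of subgroups of $G$ that is concentrated on amenable subgroups. It is {\em trivial} if it is the point mass at $\{1\}$.
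\end{deff}

An amenable stationary random subgroup $H$ gives the stationary state $x\mapsto\Pb(x\in H)$. This explains the second half of the next theorem, which is proved in \cite{HK23}.

\begin{theor}\label{thm: HK}
A countable group is C*-simple iff it carries a C*-simple measure. If $\mu$ is C*-simple, then every amenable $\mu$-stationary random subgroup is trivial.
\end{theor}

For a non-degenerate measure, stabilizers in the Poisson boundary are amenable \cite{Zi78}, so a C*-simple measure has an essentially free boundary action. Alpeev \cite{Al24,Al25} obtained a converse at the level of the group.

\begin{theor}\label{thm: Alpeev}
A countable group that is not C*-simple has a symmetric measure of full support whose Poisson boundary action is not essentially free. For a Baire generic measure, this action is essentially free iff the group is C*-simple.
\end{theor}

Cascioli, Gilabert Vio and Silva \cite{CGS26} found measures on C*-simple groups, such as wreath products, that have non-trivial amenable stationary random subgroups and hence are not C*-simple. To our knowledge, every earlier example of a non-degenerate measure that is not C*-simple is explained by such a random subgroup. In view of Theorem \ref{thm: classical}, one would expect that there is no other obstruction, that is, that the second half of Theorem \ref{thm: HK} can be reversed. Our main result is that it cannot, even for simple random walks.

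\begin{mytheor}\label{thm: main}
For every $\eps\in(0,1)$ there is a torsion-free group $G$ with four generators and the following properties.
\begin{enumerate}
\item For every non-degenerate probability measure $\mu$ on $G$, every amenable $\mu$-stationary random subgroup is trivial.
\item For every non-degenerate probability measure $\mu$ on $G$ with finite first moment, there are an element $x\neq1$ and a $\mu$-stationary state $\varphi$ on $C^*_r(G)$ such that $\varphi(\lambda_x)\geq1-\eps$.
\end{enumerate}
\end{mytheor}

A group with trivial amenable radical and only countably many amenable subgroups is C*-simple \cite{BKKO17}. Even this assumption does not make all its measures C*-simple.

\begin{mytheor}\label{thm: few}
There is a countable torsion-free group $\La$ in which every amenable subgroup is finitely generated and virtually abelian, every non-degenerate measure has only the trivial amenable stationary random subgroup, and some symmetric non-degenerate measure of finite entropy is not C*-simple.
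\end{mytheor}

The part of Theorem \ref{thm: classical} that concerns the Furstenberg boundary does have a version for a single random walk $(w_n)$. Freeness has to be replaced by mutual singularity.

\begin{mytheor}\label{thm: criterion}
For a probability measure $\mu$ on a countable group $G$, the following are equivalent.
\begin{enumerate}
\item The measure $\mu$ is C*-simple.
\item For every $\mu$-stationary probability measure $\nu$ on $\partial_FG$ and every $x\neq1$, almost surely $\|xw_n\nu-w_n\nu\|\to2$.
\item For every $\mu$-stationary mean $m$ on $G$ and every $x\neq1$, almost surely $\|xw_nm-w_nm\|\to2$.
\end{enumerate}
\end{mytheor}

\begin{cor}
The group $G$ of Theorem \ref{thm: main} is C*-simple and acts essentially freely on the Poisson boundary of every non-degenerate measure. If such a measure has finite first moment, then its Poisson boundary has no uniquely stationary compact metrizable model.
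\end{cor}
\begin{proof}
The stabilizer of a random boundary point is an amenable stationary random subgroup, so it is trivial. Theorem \ref{thm: Alpeev} then gives C*-simplicity. Suppose that $(Y,\nu)$ is a uniquely stationary model. Almost surely $w_n\nu$ converges weakly to the point mass at a point with trivial stabilizer, so $\|xw_n\nu-w_n\nu\|\to2$ for $x\neq1$. An orbit map $G\to Y$ sends every stationary mean to $\nu$ and does not increase norms. Hence $\mu$ is C*-simple by Theorem \ref{thm: criterion}, contrary to Theorem \ref{thm: main}. (That a free uniquely stationary boundary makes $\mu$ C*-simple is due to \cite{HK23}.)
\end{proof}

Finally, one cannot speak of C*-simplicity of the simple random walk on a group without naming the generators.

\begin{mytheor}\label{thm: generators}
There is a C*-simple group with two symmetric generating sets of eight elements each, such that the uniform measure is C*-simple for the first set and is not C*-simple for the second.
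\end{mytheor}

The examples exploit the difference between amenable subgroups and finite sets with a small Reiter constant. Non-amenable groups with small F\o lner constants were studied in \cite{Os02,ABLRSV05}. We need many conjugates of one element to have a common almost invariant measure, although they do not lie in an amenable subgroup. To get this, we start from a tower of wreath-like products in which the conjugates commute, and twist each floor inside a graph-wreath product \cite{KM16}, in the manner of the Magnus embedding.

Several other ingredients are borrowed. Generators with infinite support in an unrestricted wreath product go back to \cite{NN59} and were used for random walks in \cite{BZ21}. The use of simple records follows \cite{FHTF19,EK19}. Theorem \ref{thm: generators} combines the instability of recurrence of infinite sets (see \cite{BR11}) with the limit lamp configurations that produce stationary random subgroups in wreath products (compare \cite{CGS26}). We do not know whether every C*-simple group has a non-degenerate C*-simple measure of finite entropy.

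\section{Notation}\label{sec: notation}

We write $x^g=g^{-1}xg$. A probability measure $\mu$ is {\em non-degenerate} if its support generates the group as a semigroup. The random walk $w_n$ is the product of $n$ independent $\mu$-distributed increments, with new increments multiplied on the right. A {\em mean} is a state on $\ell^\infty(G)$. Norms of measures and means are total variation norms, so mutually singular probability measures are at distance $2$.

For a state $\varphi$ on $C^*_r(G)$ we put $\varphi(x)=\varphi(\lambda_x)$ and $(g\varphi)(x)=\varphi(x^g)$. Thus $\varphi$ is $\mu$-stationary iff
\begin{equation}\label{eq: stationary}
\varphi(x)=\sum_g\mu(g)\varphi(x^g)\qquad\text{for all }x\in G.
\end{equation}
The canonical trace is the state that vanishes at every $x\neq1$.

The {\em Reiter constant} of a finite subset $C$ of a group $\Gamma$ is
$$\iota(C)=\inf_m\max_{c\in C}\|cm-m\|,$$
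where $m$ runs over finitely supported probability measures on $\Gamma$. For infinite $C$ we take the supremum over finite subsets. The constant does not depend on the ambient group: if $C\subset\Gamma'\leq\Gamma$, push $m$ forward by a $\Gamma'$-equivariant map $\Gamma\to\Gamma'$. Product measures show that, in a Cartesian power of $\Gamma$, the set of elements with one coordinate in $C$ and all other coordinates trivial has Reiter constant at most $\iota(C)$.

Let $F$ be the free group on $a,b$, with word length $|\cdot|$. For a group $\La$, let $F$ act on the group $\La^F$ of all functions $F\to\La$ by $(h\cdot c)(y)=c(h^{-1}y)$. We write elements of $\La^F\rtimes F$ as $w=ch$, with $c\in\La^F$ and $h\in F$, and a random walk on a subgroup as $w_n=c_nh_n$. For $x\in\La^F$ we have
\begin{equation}\label{eq: conjugation}
x^{w}(h^{-1}y)=x(y)^{c(y)}.
\end{equation}
Multiplying $w$ on the right by $f\in\La^F$ multiplies $c(y)$ on the right by $f(h^{-1}y)$.

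\section{Construction}\label{sec: construction}

Fix $\eps\in(0,1)$. Let $\alpha_k=\frac1{(k+1)(k+2)}$ for $k\geq0$, and let $\ell_1,\ell_2,\ldots$ be independent with distribution $(\alpha_k)$. Call $k$ {\em repeated} if the first two terms of this sequence that are at least $k$ are both equal to $k$. This has probability $(k+2)^{-2}$, so almost surely there is a least $k_0\geq0$ such that no $k>k_0$ is repeated. Let $t_k$ be the first $i$ with $\ell_i>k$. Choose a non-decreasing sequence of integers $L_k\geq6^k$ such that
\begin{equation}\label{eq: L}
\Pb\big(t_{\max(k,k_0)}\leq L_k\text{ for all }k\big)\geq1-\eps/2.
\end{equation}

We consider words in letters $\ga_0^{\pm1},\ga_1^{\pm1},\ldots$, and call $k$ the {\em level} of $\ga_k^{\pm1}$. Let $n\geq1$ and let $\omega$ be a word with levels at most $n$. Denote by $d_n\omega$ the word formed by those letters of level less than $n$ that are preceded in $\omega$ by an even number of letters of level $n$.

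A word $\omega$ is {\em $n$-admissible} if its levels are at most $n$, its length is at most $L_n$, and, when $n\geq1$, the word $d_n\omega$ is $(n-1)$-admissible. There are finitely many such words, and they are all $(n+1)$-admissible. A word is {\em admissible} if it is $n$-admissible for some $n$.

\begin{lem}\label{lem: words}
\begin{enumerate}
\item A word that has at most $L_k$ letters of level at most $k$, for every $k$, is admissible.
\item On the event in \eqref{eq: L}, every word whose sequence of levels is an initial segment of $(\ell_i)$ is admissible.
\end{enumerate}
\end{lem}
\begin{proof}
The first claim holds because $d_n$ only deletes letters. For the second, take $N\geq k_0$ that bounds the levels of the word $\omega$. Put $\omega_N=\omega$ and $\omega_{k-1}=d_k\omega_k$. Suppose that $k>k_0$ and that $\omega_k$ is a prefix of $\omega$. Its levels are at most $k$ and $k$ is not repeated, so it has at most one letter of level $k$. Hence $\omega_{k-1}$ is again a prefix. So for $k\geq k_0$ the word $\omega_k$ is a prefix with levels at most $k$, and it is shorter than $t_k$. For $k<k_0$ it is no longer than $\omega_{k_0}$. In both cases its length is at most $L_k$.
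\end{proof}

Recall that $A\leq B$ is {\em malnormal} if $A\cap A^g=\{1\}$ for all $g\in B\setminus A$.

\begin{prop}\label{prop: tower}
There is a torsion-free group $\La$, generated by elements $\ga_0,\ga_1,\ldots$ of infinite order, with the following properties. Here $\La_n=\langle\ga_0,\ldots,\ga_n\rangle$.
\begin{enumerate}
\item The set $C=\{\ga_0^{\,\omega}:\omega\text{ admissible}\}$ satisfies $\iota(C)\leq\eps$.
\item Every amenable subgroup of $\La$ is finitely generated and virtually abelian.
\item If $1\neq q\in\La_m$, $k>m$, $u\in\La$ and $i\neq j$, then $q^{u\ga_k^i}$ and $q^{u\ga_k^j}$ generate a non-amenable group.
\end{enumerate}
\end{prop}

The proof uses right-angled Artin groups. Let $\Gamma$ be a torsion-free group, and take a graph of bounded degree on the vertex set $\Gamma$ that is invariant under left translations. Let $R$ be the group with generators $r_y$, $y\in\Gamma$, in which the generators at adjacent vertices commute. The group $\Gamma$ acts on $R$ by $hr_yh^{-1}=r_{hy}$.

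We use the following standard facts; see \cite{Ch07} for background. The group $R$ is torsion-free, and its cohomological dimension is the maximal size of a clique. Two elements of $R$ either commute or generate a free group of rank two \cite{Ba81}. For $Y\subset\Gamma$, killing the other generators is a retraction $p_Y$ onto $R_Y=\langle r_y:y\in Y\rangle$. For finite $Y$ the group $R_Y$ is a CAT(0) group, so its abelian subgroups are finitely generated.

\begin{lem}\label{lem: raag}
A non-trivial amenable subgroup $A\leq R$ is finitely generated and abelian, and its normalizer in $R\rtimes\Gamma$ is contained in $R$.
\end{lem}
\begin{proof}
The facts above show that $A$ is abelian of finite rank, and that roots in $R$ are unique. Choose a finite $Y$ such that $A\cap R_Y$ has the same rank as $A$. For $r\in A$ there is $k\geq1$ with $r^k\in R_Y$. Then $p_Y(r)^k=r^k$, so $r\in R_Y$. Thus $A\leq R_Y$, and $A$ is finitely generated.

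If $r\in R$ is conjugate in $R$ into both $R_{Y_1}$ and $R_{Y_2}$, then applying $p_{Y_1}$ shows that it is conjugate into $R_{Y_1\cap Y_2}$. So there is a least set $\sigma(r)$ such that $r$ is conjugate into $R_{\sigma(r)}$. The union of the sets $\sigma(r)$ over $r\in A$ is a non-empty subset of $Y$. If $r'h$ normalizes $A$, where $r'\in R$ and $h\in\Gamma$, then this finite set is invariant under left translation by $h$. Since $\Gamma$ is torsion-free, $h=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: tower}]
Write $C_n=\{\ga_0^{\,\omega}:\omega\text{ is $n$-admissible}\}$. We construct torsion-free groups $\La_0\leq\La_1\leq\cdots$ such that:
\begin{itemize}
\item $\iota(C_n)<\eps$;
\item amenable subgroups of $\La_n$ are finitely generated and virtually abelian;
\item for $n\geq1$, the subgroup $\La_{n-1}$ is malnormal in $\La_n$, and some homomorphism $\La_n\to\Z$ kills $\La_{n-1}$ and sends $\ga_n$ to $1$.
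\end{itemize}
Start with $\La_0=\langle\ga_0\rangle\cong\Z$, and suppose that $\La_{n-1}$ is given.

\medskip
{\em The untwisted group.} Put $\Gamma=(\La_{n-1}\times\La_{n-1})\rtimes\langle\tau\rangle$, where $\tau$ has infinite order and swaps the factors. This group is torsion-free. We identify $\La_{n-1}$ with the first factor. For a word $\omega$ with levels at most $n$, let $\bar\omega\in\Gamma$ be its value when $\ga_n$ is read as $\tau$. Then $\bar\omega=(u,v)\tau^j$, where $u$ is the value of $d_n\omega$.

Let $\Omega$ be the finite set of words $\omega^{-1}\ga_0\omega$ with $\omega$ $n$-admissible. By the last formula, for each $\xi\in\Omega$ the element $\bar\xi$ lies in $C_{n-1}\times\{1\}$ or in $\{1\}\times C_{n-1}$. So there is a finitely supported probability measure $\bar m$ on $\Gamma$ with
\begin{equation}\label{eq: bar m}
\|\bar\xi\bar m-\bar m\|<\eps\qquad(\xi\in\Omega).
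\end{equation}

\medskip
{\em The twist.} We will put
$$\ga_n=r_1\tau\in R\rtimes\Gamma,\qquad \La_n=\langle\La_{n-1},\ga_n\rangle,$$
for a graph on $\Gamma$ that we now choose. Moving the letters from $\Gamma$ to the right, we write the value of $\xi\in\Omega$ in $R\rtimes\Gamma$ as $\rho_\xi\bar\xi$. Here $\rho_\xi$ is a product of elements $r_z^{\pm1}$, with $z$ in a finite set $Z$ that does not depend on the graph. Let
$$S=\{(\bar\xi y)^{-1}z:\ \xi\in\Omega,\ y\in\supp\bar m,\ z\in Z\}.$$
Join distinct $y,y'\in\Gamma$ by an edge if $y^{-1}y'\in S^{-1}S$. This graph is invariant and has bounded degree. The set $S$ is a clique, so $R_S$ is free abelian.

For $\xi\in\Omega$ and $y\in\supp\bar m$ we have $\rho_\xi\bar\xi y=\bar\xi y\,\phi(\xi,y)$ with $\phi(\xi,y)\in R_S$. Let $\kappa$ be the uniform measure on a box in $R_S$, and let $m=\bar m*\kappa$. Then
$$\|\rho_\xi\bar\xi m-m\|\leq\|\bar\xi\bar m-\bar m\|+\max_{y\in\supp\bar m}\|\phi(\xi,y)\kappa-\kappa\|.$$
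By \eqref{eq: bar m}, this is less than $\eps$ for all $\xi\in\Omega$ when the box is large. Hence $\iota(C_n)<\eps$. The group $\La_n$ is torsion-free, and the exponent of $\tau$ is the required homomorphism to $\Z$.

\medskip
{\em Malnormality.} We first show that $\La_n\cap\Gamma=\La_{n-1}$. For $g=rh\in R\rtimes\Gamma$, let $\beta(g)\in\Z[\Gamma]$ be the image of $r$ in the abelianization of $R$. Define an equivariant map $\partial:\Z[\Gamma]\to\Z[\Gamma/\La_{n-1}]$ by $\partial\delta_y=\delta_{y\tau\La_{n-1}}-\delta_{y\La_{n-1}}$. Then
$$\partial\beta(g)=\delta_{h\La_{n-1}}-\delta_{\La_{n-1}}\qquad(g=rh\in\La_n),$$
since both sides are cocycles and they agree on $\La_{n-1}$ and at $\ga_n$. If $r=1$, the left side vanishes, so $h\in\La_{n-1}$.

Now suppose that $g=rh\in\La_n$ and $gqg^{-1}=q'$, where $q,q'\in\La_{n-1}\setminus\{1\}$. Projecting to $\Gamma$ gives $hqh^{-1}=q'$. So $q'$ commutes with $r$, and $r=1$ by Lemma \ref{lem: raag}. Thus $g\in\La_n\cap\Gamma=\La_{n-1}$.

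\medskip
{\em Amenable subgroups.} Let $H\leq\La_n$ be amenable. If $H\cap R\neq\{1\}$, then Lemma \ref{lem: raag} shows that $H\leq R$ and that $H$ is finitely generated and abelian. Otherwise $H$ embeds in $\Gamma$. A subgroup of index at most two in $H$ then embeds in the product of its three projections in $\La_{n-1}\times\La_{n-1}\times\langle\tau^2\rangle$. These projections are amenable, so $H$ is finitely generated and virtually abelian. This completes the induction.

\medskip
{\em The union.} Let $\La=\bigcup_n\La_n$. The sets $C_n$ increase, which gives (1). Malnormality is transitive, so each $\La_m$ is malnormal in $\La$.

We claim that an amenable subgroup $H\leq\La$ containing an element $1\neq q\in\La_m$ lies in $\La_m$. Let $h\in H$. The group $\langle q,h\rangle$ is an amenable subgroup of some $\La_n$, so it has an abelian normal subgroup of finite index. Therefore some power $q'\neq1$ of $q$ commutes with $(q')^h$. Malnormality gives first $(q')^h\in\La_m$ and then $h\in\La_m$. The claim follows, and so does (2).

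Suppose that the group in (3) is amenable. After a conjugation, $q$ and $q^v$ generate an amenable group, where $v=u\ga_k^{j-i}u^{-1}$. By the claim $q^v\in\La_m$, and so $v\in\La_m$. Since $\La_k$ is malnormal and contains both $v$ and $\ga_k^{j-i}\neq1$, we get $u\in\La_k$. But the homomorphism $\La_k\to\Z$ then sends $v$ to $j-i\neq0$, although it kills $\La_m$. This is a contradiction.
\end{proof}

The group $\La$ is the group of Theorem \ref{thm: few}. On it we use the symmetric non-degenerate measure
$$\mu_0=\sum_{k\geq0}\frac{\alpha_k}2\big(\delta_{\ga_k}+\delta_{\ga_k^{-1}}\big),$$
which has finite entropy. The group of Theorem \ref{thm: main} is
\begin{equation}\label{eq: G}
G=\langle a,b,s,f\rangle\leq\La^F\rtimes F,
\end{equation}
where $s,f\in\La^F$ are given by $s(1)=\ga_0$, $s(y)=1$ for $y\neq1$, and $f(y)=\ga_{|y|}$. It is torsion-free because $\La$ and $F$ are.

\section{The Furstenberg boundary detects stationary states}\label{sec: criterion}

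In this section $G$ is any countable group and $\mu$ is any probability measure on it. For $x\in G$, $T\geq1$ and a mean $m$, put
$$D_T(x,m)=\frac1T\sum_{n<T}\E\|x^{w_n}m-m\|=\frac1T\sum_{n<T}\E\|xw_nm-w_nm\|.$$
Let $D_T(x)$ be the infimum of this quantity over probability measures $m$ on $G$.

\begin{lem}\label{lem: states}
We have $D_T(x)\leq D_T(x,m)$ for every mean $m$. There is a $\mu$-stationary state $\varphi$ on $C^*_r(G)$ with
$$\varphi(x)\geq1-\tfrac12\liminf_{T\to\infty}D_T(x).$$
\end{lem}
\begin{proof}
The first claim is Day's convexity argument. Write $D_T(x,m)=\sum_yp(y)\|ym-m\|$, where $p$ is a probability measure on $G$. As $m$ runs over probability measures, the families $(ym-m)_y$ form a convex subset of the $p$-weighted $\ell^1$-sum of copies of $\ell^1(G)$. Its distance from the origin is $D_T(x)$. By the Hahn--Banach theorem there are functions $f_y:G\to[-1,1]$ such that
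$$\sum_yp(y)\,(ym-m)(f_y)\geq D_T(x)$$
for all probability measures $m$. The left side is the value of $m$ on one bounded function, so the inequality holds for all means. This proves the claim.

Now choose a probability measure $m_T$ with $D_T(x,m_T)\leq D_T(x)+1/T$. Let $\rho_T$ be the vector state of $\sqrt{m_T}\in\ell^2(G)$. Then
$$\rho_T(y)\geq\sum_z\min\big(m_T(y^{-1}z),m_T(z)\big)=1-\tfrac12\|ym_T-m_T\|.$$
The state $\varphi_T=\frac1T\sum_{n<T}\E[w_n\rho_T]$ satisfies $\varphi_T(x)\geq1-\frac12D_T(x,m_T)$, and convolution with $\mu$ moves it by at most $2/T$ in norm. Take a weak* cluster point along a sequence that realizes the lower limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: criterion}]
An orbit map gives an equivariant unital positive map $C(\partial_FG)\to\ell^\infty(G)$. There is also such a map in the opposite direction, because $C(\partial_FG)$ is $G$-injective \cite{KK17}. The adjoints of these maps are equivariant, preserve stationarity and do not increase norms. Hence (2) and (3) are equivalent.

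For a stationary mean $m$, the sequence $\|xw_nm-w_nm\|$ is a submartingale bounded by $2$. It tends to $2$ almost surely iff its expectations tend to $2$. If (3) fails, these expectations stay below a constant less than $2$ for some $m$ and some $x\neq1$. Lemma \ref{lem: states} then gives a stationary state with $\varphi(x)>0$. So (1) implies (3).

For the converse, let $\rho$ be any state on $B(\ell^2G)$, and let $m_\rho$ be its restriction to $\ell^\infty(G)$. For $U\subset G$ we have $\lambda_x=1_{xU}\lambda_x+\lambda_x1_{G\setminus U}$. The Cauchy--Schwarz inequality gives
$$|\rho(\lambda_x)|\leq m_\rho(xU)^{1/2}+m_\rho(G\setminus U)^{1/2}.$$
Squaring and optimizing over $U$, we obtain
\begin{equation}\label{eq: overlap}
|\rho(\lambda_x)|^2\leq2-\|xm_\rho-m_\rho\|.
\end{equation}
Let $\varphi$ be a stationary state on $C^*_r(G)$. Its extensions to states on $B(\ell^2G)$ form a compact convex set that is preserved by convolution with $\mu$. So some extension $\rho$ is stationary, and then $m=m_\rho$ is stationary too. Applying \eqref{eq: overlap} to the states $w_n\rho$ gives
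$$|\varphi(x)|^2=\big|\E(w_n\rho)(\lambda_x)\big|^2\leq2-\E\|xw_nm-w_nm\|.$$
Under (3) the right side tends to $0$ for every $x\neq1$, so $\varphi$ is the canonical trace.
\end{proof}

We will use Lemma \ref{lem: states} in the following form.

\begin{lem}\label{lem: tame}
Suppose that $\mathcal C\subset G$ has $\iota(\mathcal C)\leq\eps$, and that $\Pb(x^{w_n}\in\mathcal C)\geq1-\eps/2$ for every $n$. Then there is a $\mu$-stationary state with $\varphi(x)\geq1-\eps$.
\end{lem}
\begin{proof}
Fix $T$ and $\delta>0$. There is a finite subset of $\mathcal C$ that contains $x^{w_n}$ with probability at least $1-\eps/2-\delta$ for each $n<T$. There is a probability measure that the elements of this subset move by at most $\eps+\delta$. Hence $D_T(x)\leq2\eps+3\delta$. Since $\delta$ is arbitrary, Lemma \ref{lem: states} gives the result.
\end{proof}

\section{Stationary states are non-trivial}\label{sec: states}

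We return to the groups of Section \ref{sec: construction}.

\begin{lem}\label{lem: mu0}
There is a $\mu_0$-stationary state on $C^*_r(\La)$ with $\varphi(\ga_0)\geq1-\eps$.
\end{lem}
\begin{proof}
The levels of the increments are distributed as $(\ell_i)$. By Lemma \ref{lem: words}(2), with probability at least $1-\eps/2$ we have $\ga_0^{w_n}\in C$ for all $n$. Apply Proposition \ref{prop: tower}(1) and Lemma \ref{lem: tame}.
\end{proof}

\begin{lem}\label{lem: first moment}
Let $\mu$ be a non-degenerate measure with finite first moment on the group \eqref{eq: G}. If $y_0\in F$ is long enough and $x=y_0sy_0^{-1}$, then there is a $\mu$-stationary state on $C^*_r(G)$ with $\varphi(x)\geq1-\eps$.
\end{lem}
\begin{proof}
The Green function $\mathcal G(h)=\sum_n\Pb(h_n=h)$ of the projected walk belongs to $\ell^2(F)$. Indeed, making the walk lazy only multiplies $\mathcal G$ by a constant. Some convolution power of the lazy measure charges $1$, $a$ and $b$, so it has norm less than one on $\ell^2(F)$. In particular $\mathcal G$ is bounded and tends to $0$ at infinity.

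Write each $g\in G$ as a shortest word in $a,b,s,f$, and denote its length by $|g|_G$. Let $h(g,i)\in F$ be the projection of the prefix of length $i$. Concatenate the words of the increments into an infinite word. We say that a letter is read at $h\in F$ if the part of the word before it projects to $h$.

Let $N_k(y_0)$ be the number of letters that are read within distance $k$ of $y_0$. Then
$$\E N_k(y_0)=\sum_g\mu(g)\sum_{i<|g|_G}\ \sum_{|z^{-1}y_0|\leq k}\mathcal G\big(z\,h(g,i)^{-1}\big).$$
The first moment is finite, so this is at most $K3^k$, with a constant $K$ independent of $k$ and $y_0$. By dominated convergence it tends to $0$ as $|y_0|\to\infty$, for each fixed $k$. Since $L_k\geq6^k$, another application of dominated convergence gives
$$\sum_k\Pb\big(N_k(y_0)>L_k\big)\leq\sum_k\frac{\E N_k(y_0)}{L_k}\longrightarrow0\qquad(|y_0|\to\infty).$$
So for long enough $y_0$, with probability at least $1-\eps/2$ we have $N_k(y_0)\leq L_k$ for all $k$.

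The element $c_n(y_0)\in\La$ is a product of one letter $\ga_{|h^{-1}y_0|}^{\pm1}$ for each letter $f^{\pm1}$ read at a point $h$, and one letter $\ga_0^{\pm1}$ for each letter $s^{\pm1}$ read at $y_0$. This word has at most $N_k(y_0)$ letters of level at most $k$. On the event above it is therefore admissible for all $n$, by Lemma \ref{lem: words}(1).

The function $x$ equals $\ga_0$ at $y_0$ and is trivial elsewhere. By \eqref{eq: conjugation}, on the same event $x^{w_n}$ has one coordinate in $C$ and all other coordinates trivial. The set of all elements of $G$ of this form has Reiter constant at most $\eps$, by Proposition \ref{prop: tower}(1) and the remarks in Section \ref{sec: notation}. Apply Lemma \ref{lem: tame}.
\end{proof}

\section{Amenable random subgroups are trivial}\label{sec: subgroups}

The next lemma is a standard property of bounded harmonic functions.

\begin{lem}\label{lem: martingale}
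Let $\mu$ be a non-degenerate measure on a countable group, and let $\varphi$ be a bounded function that satisfies \eqref{eq: stationary}. Fix $x$. Almost surely there is a number $L$ such that $\varphi(x^{w_ng})\to L$ for every $g$. With positive probability $|L|\geq|\varphi(x)|$.
\end{lem}
\begin{proof}
The function $u(w)=\varphi(x^w)$ is bounded and harmonic. So $u(w_n)$ converges to a limit $L$ with $\E L=\varphi(x)$. Given $g$, choose $k$ with $\mu^{*k}(g)>0$. Martingale increments are orthogonal, and hence
$$\mu^{*k}(g)\sum_n\E|u(w_ng)-u(w_n)|^2\leq\sum_n\E|u(w_{n+k})-u(w_n)|^2\leq k\sup|u|^2.$$
Thus $u(w_ng)-u(w_n)\to0$ almost surely.
\end{proof}

\begin{lem}\label{lem: pairs}
Let $\mu$ be non-degenerate, and suppose that an amenable $\mu$-stationary random subgroup contains $x$ with positive probability. Then with positive probability the sample path has the following property. For every element $e$ and all large enough $n$, there are $i\neq j$ such that $x^{w_ne^i}$ and $x^{w_ne^j}$ generate an amenable group.
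\end{lem}
\begin{proof}
Let $\varphi(y)$ be the probability that the random subgroup contains $y$. This function satisfies \eqref{eq: stationary}. Choose an integer $J>2/\varphi(x)$. On the event of positive probability in Lemma \ref{lem: martingale}, we have $\sum_{j<J}\varphi(x^{w_ne^j})>1$ for all large $n$. So some amenable subgroup contains two of these $J$ conjugates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: few}]
The description of amenable subgroups is Proposition \ref{prop: tower}(2). The measure $\mu_0$ is not C*-simple by Lemma \ref{lem: mu0}. If $1\neq x\in\La_m$, then the conclusion of Lemma \ref{lem: pairs} with $e=\ga_{m+1}$ contradicts Proposition \ref{prop: tower}(3). So for every non-degenerate measure, an amenable stationary random subgroup almost surely does not contain $x$. The group is countable, so the random subgroup is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
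Part (2) is Lemma \ref{lem: first moment}. For part (1), suppose that an amenable stationary random subgroup contains some $x\neq1$ with positive probability. The projected walk is transient, so we can fix a sample path as in Lemma \ref{lem: pairs} with $|h_n|\to\infty$. Take $n$ large enough for the conclusion of that lemma to hold for $e=a,b,f$, and put $z=x^{w_n}$.

Suppose first that $x$ has non-trivial projection to $F$. Then the projection of $z$ fails to commute with some $e\in\{a,b\}$, so together they generate a free group of rank two. For $i\neq j$, the projections of $z^{e^i}$ and $z^{e^j}$ then generate a free group of rank two as well. This contradicts Lemma \ref{lem: pairs}.

Now suppose that $x\in\La^F$. Choose $y_0$ with $q=x(y_0)\neq1$, and $m$ with $q\in\La_m$. Increasing $n$, we may assume that the point $y=h_n^{-1}y_0$ has length $k>m$. By \eqref{eq: conjugation},
$$z^{f^j}(y)=q^{u\ga_k^j},\qquad u=c_n(y_0).$$
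Evaluation at $y$ is a homomorphism on $\La^F$. So by Proposition \ref{prop: tower}(3), the elements $z^{f^i}$ and $z^{f^j}$ generate a non-amenable group whenever $i\neq j$. This again contradicts Lemma \ref{lem: pairs}.
\end{proof}

\section{The generating set matters}\label{sec: generators}

\begin{proof}[Proof of Theorem \ref{thm: generators}]
For $y\in F$, let $|y|_a$ and $|y|_b$ be the numbers of letters $a^{\pm1}$ and $b^{\pm1}$ in its reduced word. Put $P=\{y:|y|_a\leq2|y|_b\}$. We modify \eqref{eq: G} in two ways. Now $\La$ is the free group on $\ga_0,\ga_1,\ldots$, and $f(y)$ equals $\ga_{|y|}$ for $y\in P$ and $1$ for $y\notin P$. Let $G'=\langle a,b,s,f\rangle$. Let $\mu_1$ and $\mu_2$ be the uniform measures on the generating sets
$$\{a,b,s,f\}^{\pm1}\qquad\text{and}\qquad\{a,ba^7,s,f\}^{\pm1}.$$

For either measure, the subadditive ergodic theorem gives constants $v_a,v_b$ such that $|h_n|_a/n\to v_a$ and $|h_n|_b/n\to v_b$, almost surely and in mean. For $\mu_1$ the projected walk is a lazy simple random walk, so $v_a=v_b>0$.

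For $\mu_2$ the projected walk is a lazy simple random walk in the basis $a$, $b'=ba^7$. Given its length in this basis, its position is a uniform reduced word. Rewriting this word in $a,b$ cancels no letter $b^{\pm1}$, so $v_b>0$. Each letter $b'^{\pm1}$ that is not last is followed by the same letter with probability $1/3$, and such a pair leaves seven letters $a^{\pm1}$ between two letters $b^{\pm1}$. So $v_a\geq\frac73v_b>2v_b$.

It follows that, almost surely, for every $y_0$ and all large enough $n$, the point $h_n^{-1}y_0$ lies in $P$ under $\mu_1$ and outside $P$ under $\mu_2$.

\medskip
{\em The measure $\mu_1$ is C*-simple.} Suppose that $\varphi$ is a stationary state with $\varphi(x)\neq0$ for some $x\neq1$. Choose $J$ with $2/\sqrt J<|\varphi(x)|/2$. By Lemma \ref{lem: martingale}, there is a sample path as above such that, for all large $n$, the element $z=x^{w_n}$ satisfies
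\begin{equation}\label{eq: average}
\Big|\frac1J\sum_{j<J}\varphi(z^{e^j})\Big|\geq\frac{|\varphi(x)|}2\qquad(e=a,b,f).
\end{equation}

If $x\notin\La^F$, choose $e\in\{a,b\}$ that does not commute with the projection of $z$ to $F$. If $x\in\La^F$, choose $y_0$ with $x(y_0)\neq1$ and put $e=f$. For large $n$, the point $y=h_n^{-1}y_0$ lies in $P$, and the letter $f(y)=\ga_{|y|}$ does not occur in $x(y_0)$. This letter then does not commute with $z(y)$, which is a conjugate of $x(y_0)$.

In both cases $z$ and $e$ have non-commuting images in a free group. So they freely generate a free group, and the elements $z^{e^j}$ form a free family. By \cite{AO76}, the average of the operators $\lambda_{z^{e^j}}$ over $j<J$ has norm $2\sqrt{J-1}/J<2/\sqrt J$. This contradicts \eqref{eq: average}. Thus $\mu_1$ is C*-simple, and $G'$ is C*-simple by Theorem \ref{thm: HK}.

\medskip
{\em The measure $\mu_2$ is not C*-simple.} The value $c_n(y)$ can change only when $h_n^{-1}y\in P$. So almost surely it has an eventual value $c_\infty(y)$ for every $y$. Let $x_y\in\La^F$ be equal to $c_\infty(y)\ga_0c_\infty(y)^{-1}$ at $y$ and trivial elsewhere. For large $n$ this element is the conjugate of $s$ by $w_nh_n^{-1}y$, so it lies in $G'$.

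The elements $x_y$ generate a non-trivial abelian subgroup $H$. If $H'$ is constructed in the same way from the increments after the first one, then $H=w_1H'w_1^{-1}$. Hence the law of $H$ is a non-trivial amenable $\mu_2$-stationary random subgroup. By Theorem \ref{thm: HK}, the measure $\mu_2$ is not C*-simple.
\end{proof}

\end{document}
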